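\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\absets}{\texttt{ABSE-TS}}
\newcommand{\That}{\widehat{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\UE}{UE}

\title{A Near-Linear Time Algorithm for Computing\\ All the Best Swap Edges of a Tree Spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a spanning tree of a $2$-edge-connected graph $G$ with $n$ vertices, $m$ edges, and positive real weights. When an edge $e$ of $T$ fails, a \emph{best swap edge} for $e$ is an edge that reconnects the tree and minimizes its stretch factor with respect to the surviving graph. The fastest known algorithms that find a best swap edge for every edge of $T$ take $O(n^2\log^4 n)$ time on weighted graphs (Bil\`o et al., 2017) and $O(n^2)$ time on unweighted graphs (Bil\`o and Papadopoulos, 2018). No subquadratic bound was known, even for sparse unweighted graphs. We give a deterministic algorithm for weighted graphs that runs in $O(m\log^2 n+n\log^3 n)$ time. For every constant $\varepsilon>0$, a variant of it uses linear space and $O(m\log n+n^{1+\varepsilon})$ time. This drops to $O(m+n^{1+\varepsilon})$ if the graph is unweighted or has polynomially bounded integer weights.
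\end{abstract}

\section{Introduction}

A network that routes its traffic along a spanning tree is disconnected by the failure of any tree edge. If the failure is transient, a cheap remedy is to activate one non-tree edge across the resulting cut, called a \emph{swap edge}, and to leave the rest of the tree alone. The \emph{all best swap edges} (ABSE) problem asks to prepare for all failures in advance: for each tree edge, find the swap edge that is best under the criterion for which the tree was designed.

This paper deals with \emph{tree spanners}. Here the criterion is the \emph{stretch factor}, the largest ratio between the distance of two vertices in the tree and their distance in the graph. We call the corresponding problem \absets. Swapping is particularly useful in this setting, because computing a new tree of minimum stretch is NP-hard~\cite{CC95}.

The problem was introduced by Das, Gfeller, and Widmayer~\cite{DGW10}, who measured the stretch against the graph before the failure. Their algorithms take $O(m^2\log n)$ time on weighted graphs and $O(n^3)$ time on unweighted graphs. Bil\`o, Colella, Gual\`a, Leucci, and Proietti~\cite{BCGLP15} measured it against the surviving graph, as we do, and obtained $O(m^2\log\alpha(m,n))$ and $O(mn\log n)$ time, respectively. The same authors~\cite{BCGLP17} later solved the weighted case in $O(n^2\log^4 n)$ time and $O(n^2+m\log^2 n)$ space. Finally, Bil\`o and Papadopoulos~\cite{BP18} solved the unweighted case in $O(n^2)$ time and space, and raised the question of an $o(n^2)$ bound. To the best of our knowledge, the last two results are the state of the art.

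\subsection{Our results}

We solve the \absets\ problem on weighted graphs deterministically in
\[
O(m\log^2 n+n\log^3 n)\ \text{ time}
\]
and $O(m\log^2 n)$ space (Theorem~\ref{thm:main}). On unweighted graphs the time is $O(m\log^2 n)$. We also show that, for every constant $\varepsilon>0$, the problem can be solved in $O(m)$ space and $O(m\log n+n^{1+\varepsilon})$ time, or $O(m+n^{1+\varepsilon})$ time if the weights are polynomially bounded integers (Theorem~\ref{thm:dense}).

These bounds improve on~\cite{BCGLP17} at every density, and by an almost linear factor on sparse graphs. On unweighted graphs they give $o(n^2)$ time and space whenever $m=o(n^2)$, which answers the question of~\cite{BP18}, and optimal $O(m)$ time whenever $m\ge n^{1+\varepsilon}$.

The algorithms of~\cite{BCGLP17,BP18} are quadratic because, for each failing edge, they compute a separate candidate for every vertex on one side of the cut. We spend only polylogarithmic time on each failing edge. There are three ingredients.

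\begin{itemize}
\item \emph{Four critical edges suffice.} Fix a failing edge and a target stretch $\lambda$. We show that four edges of the cut decide, for all swap edges at once, whether the target is met across the cut. They can be found by a constant number of farthest-point queries.
\item \emph{Pairs of clusters.} Given these four edges, we cut the tree into $O(\log n)$ precomputed clusters so that, for all the swap edges joining two given clusters, only two of the four matter. The best swap edge between the two clusters is then found by a binary search in a list that does not depend on the failing edge or on $\lambda$.
\item \emph{Parametric search.} The first two ingredients compare any $\lambda$ with the optimum in $O(\log^2 n)$ time. With $O(\log n)$ such comparisons we run them at the optimum itself.
\end{itemize}

\subsection{Related work}

Tree spanners were studied systematically by Cai and Corneil~\cite{CC95}. See~\cite{LW08} for their many variants, and~\cite{EP08} for an $O(\log n)$-approximation of the minimum stretch in unweighted graphs. Near-linear ABSE algorithms are known for minimum spanning trees~\cite{Pet05}, for minimum diameter spanning trees and shortest-path trees~\cite{BGP15}, and for minimum routing-cost spanning trees~\cite{BGP14}. Swap criteria based on the stretch from a single source are considered in~\cite{BCGLP17b}.

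We build on several earlier ideas. The reduction to the edges crossing the cut (Proposition~\ref{prop:cut}) is from~\cite{BCGLP15}. Storing an upper envelope of lines for each pair of pieces of a tree decomposition is an idea of~\cite{BCGLP17}, where the envelopes are dynamic and their variable describes the swap edge. Ours are static, and their variable is the target stretch. The closest precursor of our first ingredient is a note of Bil\`o and Papadopoulos~\cite{BP18b}, which proves that in \emph{unweighted} graphs each tree edge has a critical set of at most six edges. Our proof is different, handles weights, and lowers six to four. It combines the representation of tree metrics by orders of magnitude of $2\times2$ determinants~\cite{SS04} with a rank argument of the kind used in~\cite{Lov77,DSS05}. Farthest-point queries in products of trees were also studied by Ducoffe~\cite{Duc20}. Our cluster hierarchy is a static relative of topology trees and top trees~\cite{Fre85,AHLT05}. We also use fractional cascading~\cite{CG86}, Megiddo's parametric search~\cite{Meg83}, and weighted medians to search many sorted lists at once, as in~\cite{FJ82}.

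\subsection{Preliminary definitions}

Throughout, $G$ is a simple, undirected, $2$-edge-connected graph with weights $w:E(G)\to\mathbb{R}^+$, and $T$ is a rooted spanning tree of $G$. Arithmetic operations and comparisons on weights take constant time. We write $d_H$ for the distance in a graph $H$, and $d$ for $d_T$. The \emph{stretch factor} of a spanning tree $T'$ of $H$ is $\sigma_H(T')=\max_{x\neq y}d_{T'}(x,y)/d_H(x,y)$.

For $e\in E(T)$, let $U_e$ be the vertex set of the component of $T-e$ that contains the root, and let $D_e$ be that of the other component. The set $S(e)$ of \emph{swap edges} consists of the non-tree edges between $U_e$ and $D_e$. We always write $f\in S(e)$ as the ordered pair $(x_f,y_f)\in U_e\times D_e$. The tree obtained from $T$ by replacing $e$ with $f$ is $T_{e/f}$.

\begin{definition}[Best Swap Edge]
A \emph{best swap edge} (BSE) for $e$ is an edge $f\in S(e)$ that minimizes $\sigma_{G-e}(T_{e/f})$.
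\end{definition}

For $f,g\in S(e)$, put
\[
\phi(f,g)=\frac{d(x_g,x_f)+w(f)+d(y_f,y_g)}{w(g)},\qquad
\varphi_e(f)=\max_{g\in S(e)}\phi(f,g).
\]
Let $\kappa_e$ be the maximum of $d(x,y)/w(x,y)$ over the edges $(x,y)$ of $G$ that have both endpoints in $U_e$ or both in $D_e$. We include the short proof of the following known fact.

\begin{proposition}[see \cite{BCGLP15}]\label{prop:cut}
For every $f\in S(e)$ we have $\sigma_{G-e}(T_{e/f})=\max\{\varphi_e(f),\kappa_e\}$. In particular, every minimizer of $\varphi_e$ is a BSE for $e$.
\end{proposition}
\begin{proof}
The right-hand side is the maximum $s$ of $d_{T_{e/f}}(x,y)/w(x,y)$ over the edges $(x,y)$ of $G-e$. The stretch is at least $s$, because $d_{G-e}(x,y)\le w(x,y)$ for each such edge. It is at most $s$, because we can sum the inequalities $d_{T_{e/f}}(x,y)\le s\,w(x,y)$ along any shortest path of $G-e$.
\end{proof}

\section{High-level description of the algorithm}\label{sec:high}

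The algorithm builds one static data structure and then runs $n-1$ independent phases, one for each tree edge. In this section we describe the structure and the quantity that guides a phase.

We first replace $T$ by a tree $\That$ of maximum degree $3$. A vertex $v$ of degree $k$ becomes a path of $k$ nodes joined by edges of length $0$, and each of these nodes receives one of the $k$ tree edges at $v$. To the first node of the path we attach a new leaf, by an edge $e_v$ of length $0$. We identify $v$ with this leaf and call it a \emph{terminal}. The tree $\That$ has $O(n)$ nodes, and its leaves are exactly the terminals. Distances between terminals are unchanged, so we keep writing $d$. Each $e\in E(T)$ is still an edge of $\That$ and separates $U_e$ from $D_e$. After $O(n)$ preprocessing, distances in $\That$ and the $i$-th node of any path can be computed in constant time by lowest common ancestor and level ancestor queries~\cite{BF00,BF04}.

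\begin{definition}[Cluster]
A \emph{cluster} is a subtree $C$ of $\That$ with at least one edge such that (i) $C$ contains all the edges of $\That$ incident to its non-leaf nodes, and (ii) at most two leaves of $C$ are not terminals. These leaves are the \emph{portals} of $C$.
\end{definition}

A path can enter a cluster only through a portal, and every cluster other than $\That$ has a portal. \emph{Splitting} $C$ at a non-leaf node $z$ divides it into two or three subtrees, one for each edge at $z$, that share only $z$. The next lemma is proved in Appendix~\ref{app:hierarchy}.

\begin{lemma}\label{lem:hierarchy}
In $O(n\log n)$ time and $O(n)$ space one can compute a rooted tree $\Hc$ of $O(n)$ clusters and of height $O(\log n)$, whose root is $\That$, whose leaves are the single edges of $\That$, and in which the children of each other cluster are obtained by splitting it at a node.
\end{lemma}

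From now on, all clusters belong to $\Hc$. Note that the clusters containing a given terminal form a root-to-leaf path of $\Hc$.

Let $M$ be a nonempty set of edges of $\That$. An \emph{$M$-partition} is a family of clusters that partitions the edges of $\That$ and in which each edge of $M$ is a cluster by itself. Start from $\That$, and replace a cluster by its children as long as it contains an edge of $M$ and is not a single edge. This gives an $M$-partition $\Pc(M)$ and visits $O(|M|\log n)$ clusters. We will always have $|M|=O(1)$.

Suppose that $x$ is a terminal with $e_x\in M$, and that $C$ is a cluster of an $M$-partition. The \emph{gate} of $x$ in $C$ is the portal $a$ of $C$ whose path to $x$ has the fewest edges. Either $x\notin C$ and every path from $x$ to $C$ enters at $a$, or $C$ is the zero-length edge $e_x$. In both cases,
\begin{equation}\label{eq:gate}
d(x,v)=d(x,a)+d(a,v)\qquad\text{for every terminal $v$ of $C$.}
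\end{equation}

Each non-tree edge gives two \emph{arcs}, one for each orientation. For clusters $C,C'$, let $A(C,C')$ be the set of arcs $f=(x_f,y_f)$ with $x_f\in C$ and $y_f\in C'$. The pair $(C,C')$ is \emph{nonempty} if $A(C,C')\ne\emptyset$. If $e\in M$, every cluster of an $M$-partition other than $e$ lies on one side of $e$. A nonempty pair $(C,C')$ of clusters of the partition is \emph{crossing} if $C$ is on the side of $U_e$ and $C'$ is on the side of $D_e$. Thus $S(e)$ is the disjoint union of the sets $A(C,C')$ over the crossing pairs.

Given a nonempty pair $(C,C')$, a portal $a$ of $C$, and a portal $b$ of $C'$, we define
\begin{align*}
\ell_{ab}(f)&=d(a,x_f)+w(f)+d(y_f,b)\qquad\text{for } f\in A(C,C'),\\
\UE_{ab}(\lambda)&=\max_{g\in A(C,C')}\{d(a,x_g)+d(b,y_g)-\lambda w(g)\}.
\end{align*}
The function $\UE_{ab}$ is an upper envelope of lines. We represent it by the sorted array of its breakpoints, with an arc attaining the maximum on each piece. The next lemma is proved in Appendix~\ref{app:structure}.

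\begin{lemma}\label{lem:structure}
In $O(m\log^2 n)$ time and space one can build a data structure that stores all the envelopes $\UE_{ab}$ and supports the following operations.
\begin{enumerate}
\item[(a)] Given $M$ with $|M|=O(1)$, list the nonempty pairs of clusters of $\Pc(M)$ in $O(\log^2 n)$ time. Given also $\lambda$, find within the same time a piece containing $\lambda$ in each of their envelopes.
\item[(b)] Given a listed pair $(C,C')$ and portals $a,b$, find an arc of $A(C,C')$ minimizing $\ell_{ab}$ in $O(1)$ time.
\item[(c)] Given a listed pair $(C,C')$, portals $a,a'$ of $C$ and $b,b'$ of $C'$, and increasing affine functions $\psi,\psi'$, find an arc $f\in A(C,C')$ minimizing $\max\{\psi(\ell_{ab}(f)),\psi'(\ell_{a'b'}(f))\}$ in $O(\log n)$ time.
\end{enumerate}
\end{lemma}

Consider now the phase of an edge $e$, and let $\lambda^*=\min_{f\in S(e)}\varphi_e(f)$. To clear the denominators in $\phi$, we define, for $\lambda\in\mathbb{R}$, $q=(v,u)\in U_e\times D_e$, and $g\in S(e)$,
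\[
\delta_\lambda(q,g)=d(v,x_g)+d(u,y_g)-\lambda w(g).
\]
A swap edge $f$ is itself an element of $U_e\times D_e$, and
\begin{equation}\label{eq:excess}
w(f)+\delta_\lambda(f,g)=w(g)\,\bigl(\phi(f,g)-\lambda\bigr).
\end{equation}
Since weights are positive, the \emph{excess}
\[
\mu(\lambda)=\min_{f\in S(e)}\ \max_{g\in S(e)}\ \{w(f)+\delta_\lambda(f,g)\}
\]
has the same sign (positive, zero, or negative) as $\lambda^*-\lambda$. A phase computes the excess at $O(\log n)$ values of $\lambda$. This reveals enough about $\lambda^*$ to select $O(\log^2 n)$ candidate edges, one of which is a BSE.

\section{Computing a BSE in polylogarithmic time}\label{sec:bse}

The edge $e$ is fixed throughout this section. We need two definitions.

\begin{definition}[$\lambda$-Critical Set]
A nonempty set $K\subseteq S(e)$ is \emph{$\lambda$-critical} if
\[
\max_{g\in K}\delta_\lambda(q,g)=\max_{g\in S(e)}\delta_\lambda(q,g)\qquad\text{for every }q\in U_e\times D_e.
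\]
\end{definition}

We will see that a $\lambda$-critical set of at most four edges always exists. For $g,h,k\in S(e)$, consider the following set of nodes of $\That$:
\[
N_{g,h,k}=\{z:\ d(z,x_g)+d(y_k,y_g)-\lambda w(g)<d(z,x_h)+d(y_k,y_h)-\lambda w(h)\}.
\]
The difference $d(z,x_g)-d(z,x_h)$ depends only on the projection of $z$ onto the path from $x_g$ to $x_h$, that is, on the first node of this path reached from $z$. Moreover, it is nondecreasing along the path. Hence $N_{g,h,k}$ is empty, or contains all nodes, or is one of the two sides of an edge of this path.

\begin{definition}[Switch Edge]
In the last case, this edge is the \emph{switch edge} of $(g,h,k)$ at $\lambda$. For $K\subseteq S(e)$, the set $M(K,\lambda)$ consists of $e$, the edges $e_{x_g}$ and $e_{y_g}$ for $g\in K$, and the switch edges at $\lambda$ of all the triples in $K^3$.
\end{definition}

If $|K|\le4$, then $M(K,\lambda)$ has constant size, and it can be found by $O(1)$ binary searches along paths of $\That$. Its purpose is the following.

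\begin{lemma}\label{lem:two}
Let $K\subseteq S(e)$ with $1\le|K|\le4$, and let $(C,C')$ be a crossing pair of an $M(K,\lambda)$-partition. There are $g_1,g_2\in K$, possibly equal, such that
\[
\max_{g\in K}\delta_\lambda(f,g)=\max\{\delta_\lambda(f,g_1),\delta_\lambda(f,g_2)\}\qquad\text{for every } f\in A(C,C').
\]
Given $\lambda$, they can be found in constant time.
\end{lemma}
\begin{proof}
We divide $K$ into at most two groups so that, for $g,h$ in the same group, the inequality $\delta_\lambda(f,g)<\delta_\lambda(f,h)$ holds either for all $f\in A(C,C')$ or for none. It then suffices to take any one arc $f\in A(C,C')$ and to choose from each group an edge maximizing $\delta_\lambda(f,\cdot)$.

Suppose first that all the terminals $y_g$, $g\in K$, have the same gate in $C'$. We group the edges $g\in K$ by the gate of $x_g$ in $C$. If $g,h$ are in the same group, then by~\eqref{eq:gate} the difference $\delta_\lambda(f,g)-\delta_\lambda(f,h)$ does not depend on $f$.

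Otherwise, we group the edges $g\in K$ by the gate of $y_g$ in $C'$. There are two nonempty groups. Since $C'$ has two portals, it contains none of the terminals $y_g$. Let $g,h$ be in the group of a portal $b$, and let $k$ be in the other group. The paths from $y_k$ to $y_g$ and to $y_h$ traverse $C'$ and leave it at $b$. Together with~\eqref{eq:gate}, this gives
\[
d(y_f,y_g)-d(y_f,y_h)=d(b,y_g)-d(b,y_h)=d(y_k,y_g)-d(y_k,y_h)
\]
for every $f\in A(C,C')$. Hence $\delta_\lambda(f,g)<\delta_\lambda(f,h)$ if and only if $x_f\in N_{g,h,k}$. If $C$ is a single edge, it contains only one terminal. If not, it contains no switch edge, so it is contained in $N_{g,h,k}$ or disjoint from it. In both cases the condition does not depend on $f$.
\end{proof}

Lemma~\ref{lem:two} leads to Procedure \texttt{FindBSE}. Its first two steps refer to the unknown value $\lambda^*$, and we postpone their implementation to Section~\ref{sec:param}.

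\begin{procedure}[t]
\caption{FindBSE($e$)}
$K\gets$ a $\lambda^*$-critical set of at most four edges\;
$M\gets M(K,\lambda^*)$\;
$F\gets\emptyset$\;
\ForEach{crossing pair $(C,C')$ of $\Pc(M)$ and each $(g,h)\in K^2$}{
  add to $F$ an arc $f\in A(C,C')$ minimizing $\max\{\phi(f,g),\phi(f,h)\}$\;
}
\Return an edge $f\in F$ minimizing $\max_{g\in K}\phi(f,g)$\;
\end{procedure}

\begin{lemma}\label{lem:correct}
Procedure \texttt{FindBSE} returns an edge $f$ with $\varphi_e(f)=\max_{g\in K}\phi(f,g)=\lambda^*$.
\end{lemma}
\begin{proof}
Let $f^*$ minimize $\varphi_e$, and let $(C,C')$ be the crossing pair with $f^*\in A(C,C')$. Take $g_1,g_2$ from Lemma~\ref{lem:two} with $\lambda=\lambda^*$, and let $f'$ be the arc added to $F$ for $(C,C')$ and $(g_1,g_2)$. For $i=1,2$ we have
\[
\phi(f',g_i)\le\max\{\phi(f^*,g_1),\phi(f^*,g_2)\}\le\lambda^*.
\]
By~\eqref{eq:excess} and Lemma~\ref{lem:two}, it follows that $\phi(f',g)\le\lambda^*$ for all $g\in K$. The returned edge $f$ therefore satisfies $\max_{g\in K}\phi(f,g)\le\lambda^*$.

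Since $K$ is $\lambda^*$-critical, \eqref{eq:excess} shows that $\max_{g\in K}\phi(f,g)-\lambda^*$ and $\varphi_e(f)-\lambda^*$ have the same sign. The first is at most $0$ and the second is at least $0$, so both are $0$.
\end{proof}

\begin{lemma}\label{lem:time}
Apart from its first two steps, Procedure \texttt{FindBSE} takes $O(\log^3 n)$ time.
\end{lemma}
\begin{proof}
There are $O(\log^2 n)$ crossing pairs. Fix one of them and an edge $g\in K$, and let $a$ and $b$ be the gates of $x_g$ in $C$ and of $y_g$ in $C'$. By~\eqref{eq:gate},
\begin{equation}\label{eq:affine}
w(g)\,\phi(f,g)=\ell_{ab}(f)+d(a,x_g)+d(b,y_g)\qquad\text{for every } f\in A(C,C').
\end{equation}
Thus $\phi(f,g)$ is an increasing affine function of $\ell_{ab}(f)$, and each candidate is found in $O(\log n)$ time by Lemma~\ref{lem:structure}(c).
\end{proof}

In the next two subsections we compute a $\lambda$-critical set and the excess for a \emph{given} $\lambda$. We then use the excess to implement the first two steps.

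\subsection{Computing a critical set}\label{sec:critical}

Let $\texttt{Farthest}(q,\lambda)$ denote an edge $g\in S(e)$ maximizing $\delta_\lambda(q,g)$, with ties broken arbitrarily.

\begin{lemma}\label{lem:farthest}
$\texttt{Farthest}(q,\lambda)$ can be computed in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
Let $q=(v,u)$ and $M=\{e,e_v,e_u\}$. For a crossing pair $(C,C')$ of $\Pc(M)$, let $a$ be the gate of $v$ in $C$, and $b$ the gate of $u$ in $C'$. By~\eqref{eq:gate},
\begin{equation}\label{eq:far}
\max_{g\in A(C,C')}\delta_\lambda(q,g)=d(v,a)+d(u,b)+\UE_{ab}(\lambda).
\end{equation}
Lemma~\ref{lem:structure}(a) gives all these values, with arcs attaining them, and we take the largest.
\end{proof}

Procedure \texttt{FindCriticalSet} is a two-dimensional analogue of the double sweep that finds the diameter of a tree. It repeatedly queries the pairs formed by endpoints of the edges found so far, until no query gives an improvement.

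\begin{procedure}[t]
\caption{FindCriticalSet($\lambda$)}
$K\gets\{\texttt{Farthest}(q,\lambda)\}$ for an arbitrary $q\in U_e\times D_e$\;
\While{there are $h,h'\in K$ such that $q=(x_h,y_{h'})$ and $g=\texttt{Farthest}(q,\lambda)$ satisfy $\delta_\lambda(q,g)>\max_{k\in K}\delta_\lambda(q,k)$}{
  $K\gets K\cup\{g\}$\;
}
\Return $K$\;
\end{procedure}

\begin{lemma}\label{lem:closed}
The set $K$ returned by Procedure \texttt{FindCriticalSet} is $\lambda$-critical.
\end{lemma}
\begin{proof}
We first claim that, for any nodes $v,x$ and any nonempty set $X$ of nodes, there is $x'\in X$ such that
\[
d(x',x)-d(x',z)\ \ge\ d(v,x)-d(v,z)\qquad\text{for all } z\in X.
\]
Let $p$ be the projection of $v$ onto the subtree formed by the paths from $x$ to the nodes of $X$. The right-hand side equals $d(p,x)-d(p,z)$. Choose $x'\in X$ so that $p$ lies on the path from $x$ to $x'$. Then $d(x',x)=d(x',p)+d(p,x)$ and $d(x',z)\le d(x',p)+d(p,z)$, which proves the claim.

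Suppose now that $K$ is not $\lambda$-critical. Then there are $q=(v,u)$ and $g\in S(e)$ with $\delta_\lambda(q,g)>\delta_\lambda(q,k)$ for all $k\in K$. Apply the claim to $v$, $x_g$, and $\{x_k:k\in K\}$, and also to $u$, $y_g$, and $\{y_k:k\in K\}$. Adding the two inequalities, we obtain $q'=(x_h,y_{h'})$ with $h,h'\in K$ and
\[
\delta_\lambda(q',g)-\delta_\lambda(q',k)\ \ge\ \delta_\lambda(q,g)-\delta_\lambda(q,k)\ >\ 0\qquad\text{for all }k\in K.
\]
So the procedure would not have stopped.
\end{proof}

\begin{lemma}\label{lem:four}
Procedure \texttt{FindCriticalSet} returns at most four edges. Consequently, it makes $O(1)$ calls to \texttt{Farthest} and takes $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
Suppose that five edges $g_1,\dots,g_5$ are put into $K$, in this order, and let $q_i=(v_i,u_i)$ be the query that produced $g_i$. Write $\Delta_{ij}=\delta_\lambda(q_i,g_j)$. Then $\Delta_{ii}\ge\Delta_{ij}$ for all $j$, and the inequality is strict for $j<i$. Every permutation $\pi$ of $\{1,\dots,5\}$ other than the identity has $\pi(i)<i$ for some $i$, so
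\begin{equation}\label{eq:perm}
\textstyle\sum_i\Delta_{i\pi(i)}<\sum_i\Delta_{ii}.
\end{equation}
We construct a $5\times5$ real matrix $B$, depending on a parameter $\tau>1$, that has rank at most $4$ and satisfies $|B_{ij}|=\Theta(\tau^{\Delta_{ij}})$ as $\tau\to\infty$. This is a contradiction: by~\eqref{eq:perm}, the diagonal term dominates the expansion of $\det B$, so $\det B\neq0$ for large $\tau$.

Root $\That$ at any node, and let $\rho(z)$ be the distance of $z$ from the root. Number the edges of $\That$ by $1,2,\dots$, and let $\rho_t$ be the value of $\rho$ at the upper endpoint of edge $t$. Define
\[
p(z)=\sum_{t\text{ on the path from the root to }z}2^t\,\tau^{-2\rho_t},
\qquad
R(v,x)=\tau^{\rho(v)+\rho(x)}\bigl(\tau^{-2\rho(v)}+p(v)-p(x)\bigr).
\]
Let $c$ be the lowest common ancestor of $v$ and $x$. After cancellation, the expression in parentheses consists of $\tau^{-2\rho(v)}$ and of one term $\pm2^t\tau^{-2\rho_t}$ for each edge $t$ on the path between $v$ and $x$. All exponents are at most $-2\rho(c)$. This exponent occurs: it is that of the first term if $v=c$, and otherwise that of the first edge on the path from $c$ to $v$. Its total coefficient is a nonempty signed sum of distinct powers of $2$, and is therefore nonzero. Hence
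\[
|R(v,x)|=\Theta\bigl(\tau^{\rho(v)+\rho(x)-2\rho(c)}\bigr)=\Theta\bigl(\tau^{d(v,x)}\bigr).
\]
Set
\[
B_{ij}=R(v_i,x_{g_j})\,R(u_i,y_{g_j})\,\tau^{-\lambda w(g_j)},
\]
so that $|B_{ij}|=\Theta(\tau^{\Delta_{ij}})$. By its definition, $R(v,x)$ is a sum of two terms, each a function of $v$ times a function of $x$. So $B_{ij}$ is a sum of four terms, each a function of $i$ times a function of $j$, and $B$ has rank at most $4$.
\end{proof}

The matrix $B$ appears only in the analysis; the algorithm never computes it.

\subsection{Computing the excess}\label{sec:excess}

By Lemma~\ref{lem:two}, the excess can be computed with one binary search per crossing pair. We save a logarithmic factor by showing that few pairs need this search. Call a crossing pair $(C,C')$ \emph{mixed} for $g,h\in S(e)$ if $\delta_\lambda(f,g)-\delta_\lambda(f,h)$ is positive for some $f\in A(C,C')$ and negative for another.

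\begin{lemma}\label{lem:mixed}
Let $\Pc$ be an $M$-partition with $e\in M$. For fixed $g,h$, and $\lambda$, only $O(|\Pc|)$ crossing pairs of $\Pc$ are mixed.
\end{lemma}
\begin{proof}
We have $\delta_\lambda(f,g)-\delta_\lambda(f,h)=\alpha(x_f)-\beta(y_f)$, where
\[
\alpha(z)=d(z,x_g)-d(z,x_h),\qquad \beta(z)=d(z,y_h)-d(z,y_g)+\lambda\bigl(w(g)-w(h)\bigr).
\]
For $C\in\Pc$, let $I_C$ and $J_C$ be the smallest closed intervals containing the values of $\alpha$ and of $\beta$, respectively, on the nodes of $C$.

Let $Q$ be the path from $x_g$ to $x_h$. If $C$ has no edge of $Q$, all its nodes have the same projection onto $Q$, and $I_C$ is a point. Otherwise they project onto the subpath $C\cap Q$. These subpaths are edge-disjoint and $\alpha$ is monotone along $Q$, so the intervals $I_C$ have pairwise disjoint interiors. The same holds for the intervals $J_C$.

If $(C,C')$ is mixed, then $\max I_C>\min J_{C'}$ and $\min I_C<\max J_{C'}$. So either the interiors of $I_C$ and $J_{C'}$ intersect, or one of the two intervals is a point in the interior of the other. In the first case we charge the pair to the interval whose right endpoint comes first, breaking ties arbitrarily. In the second case we charge it to the interval that is a point. Since interiors within each family are disjoint, each of the $2|\Pc|$ intervals is charged at most once.
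\end{proof}

\begin{lemma}\label{lem:excess}
Given $\lambda$, the excess $\mu(\lambda)$ and an edge $f$ attaining it can be computed in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
We compute $K=\texttt{FindCriticalSet}(\lambda)$ and $M=M(K,\lambda)$, and list the crossing pairs of $\Pc(M)$. For each such pair $(C,C')$, take $g_1,g_2$ from Lemma~\ref{lem:two} and put $F_i(f)=w(f)+\delta_\lambda(f,g_i)$. As $K$ is $\lambda$-critical, it suffices to minimize $\max\{F_1,F_2\}$ over each $A(C,C')$ and to take the best result.

By~\eqref{eq:excess} and~\eqref{eq:affine}, each $F_i$ differs by a constant from one of the functions $\ell_{ab}$. So Lemma~\ref{lem:structure}(b) gives a minimizer $f_i$ of $F_i$ in constant time. If $F_1(f_1)\ge F_2(f_1)$, then $f_1$ minimizes $\max\{F_1,F_2\}$. Symmetrically, $f_2$ does so if $F_2(f_2)\ge F_1(f_2)$. If neither holds, the pair is mixed for $g_1,g_2$, and we apply Lemma~\ref{lem:structure}(c) in $O(\log n)$ time. There are at most $16$ choices of $(g_1,g_2)$, so by Lemma~\ref{lem:mixed} this happens for $O(\log n)$ of the $O(\log^2 n)$ pairs.
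\end{proof}

\subsection{Searching at the optimal stretch}\label{sec:param}

A \emph{test} is a computation of $\mu(\lambda)$ for some $\lambda$. It tells us whether $\lambda$ is smaller than, equal to, or larger than $\lambda^*$. In particular, two given affine functions of $\lambda$ can be compared at $\lambda^*$ with at most one test, made at the point where they intersect.

\begin{lemma}\label{lem:param}
The first two steps of Procedure \texttt{FindBSE} can be carried out with $O(\log n)$ tests and $O(\log^3 n)$ additional time.
\end{lemma}
\begin{proof}
We first show how to compute $\texttt{Farthest}(q,\lambda^*)$. Consider the $r=O(\log^2 n)$ envelopes in~\eqref{eq:far}. Their arc sets are disjoint, so they have at most $m$ breakpoints in total. We classify every breakpoint as at most $\lambda^*$ or greater than $\lambda^*$. In each envelope, the breakpoints not yet classified will form a contiguous range.

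In one round, we take the median of each nonempty range and weight it by the length of the range. We compute the weighted median $\bar\lambda$ of these values in $O(r)$ time, and test it. If $\bar\lambda\le\lambda^*$, then in each range whose median is at most $\bar\lambda$ we classify the median and all the breakpoints before it. The case $\bar\lambda>\lambda^*$ is symmetric. The affected ranges hold at least half of the unclassified breakpoints, so the round classifies at least a quarter of them.

After $O(\log n)$ rounds we know a piece containing $\lambda^*$ in each envelope. Each expression~\eqref{eq:far} is thereby replaced by a single line with the same value at $\lambda^*$, together with an arc. We build the upper envelope of these $r$ lines in $O(r\log r)$ time and locate $\lambda^*$ in it with $O(\log r)$ tests. This yields $\texttt{Farthest}(q,\lambda^*)$ with $O(\log n)$ tests and $O(r\log n)$ additional time.

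By Lemma~\ref{lem:four}, $\texttt{FindCriticalSet}(\lambda^*)$ makes $O(1)$ such calls. Its only other use of $\lambda^*$ is in $O(1)$ comparisons between affine functions of $\lambda$. So we can execute it, and we obtain $K$. Finally, deciding whether a node belongs to $N_{g,h,k}$ at $\lambda^*$ is again one such comparison. Hence the $O(1)$ binary searches for the switch edges need $O(\log n)$ tests.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
The \absets\ problem can be solved deterministically in $O(m\log^2 n+n\log^3 n)$ time and $O(m\log^2 n)$ space. On unweighted graphs the time is $O(m\log^2 n)$. The stretch factors of the $n-1$ best swap trees can be reported within the same bounds.
\end{theorem}
\begin{proof}
The preprocessing takes $O(m\log^2 n)$ time and space by Lemmas~\ref{lem:hierarchy} and~\ref{lem:structure}, since $m\ge n$. We then run $\texttt{FindBSE}(e)$ for every $e\in E(T)$. It returns a BSE by Lemma~\ref{lem:correct} and Proposition~\ref{prop:cut}, and it takes $O(\log^3 n)$ time by Lemmas~\ref{lem:time}, \ref{lem:excess}, and~\ref{lem:param}.

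If all weights are $1$, then $w(f)+\delta_0(f,g)=\phi(f,g)$. One application of Lemma~\ref{lem:excess} with $\lambda=0$ then gives $\lambda^*$ and a BSE in $O(\log^2 n)$ time.

The stretch of a best swap tree is $\max\{\lambda^*,\kappa_e\}$, and Lemma~\ref{lem:correct} provides $\lambda^*$. To obtain $\kappa_e$, we store with each nonempty pair the maximum of $d(x_g,y_g)/w(g)$ over its arcs $g$. Then $\kappa_e$ is the largest among $1$, which accounts for the tree edges, and the values of the nonempty pairs of $\Pc(\{e\})$ whose two clusters are on the same side of $e$.
\end{proof}

\section{A linear-space algorithm for denser graphs}\label{sec:dense}

The factor $\log^2 n$ in the preprocessing is the number of pairs that store a given arc. We make this number constant by keeping only a few levels of $\Hc$, at the price of larger partitions.

\begin{theorem}\label{thm:dense}
For every constant $\varepsilon>0$, the \absets\ problem can be solved deterministically in $O(m\log n+n^{1+\varepsilon})$ time and $O(m)$ space. If the weights are integers bounded by a polynomial in $n$, and in particular if $G$ is unweighted, the time is $O(m+n^{1+\varepsilon})$.
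\end{theorem}
\begin{proof}
Assume $\varepsilon\le1$, and let $s=\lceil(\varepsilon/3)\log_3 n\rceil$. Call a cluster \emph{kept} if it is a single edge or if its depth in $\Hc$ is a positive multiple of $s$. Each terminal lies in $O(1/\varepsilon)=O(1)$ kept clusters, and these can be listed for all terminals in $O(n\log n)$ time. Hence the sets $A(C,C')$, over all pairs of kept clusters, have total size $O(m)$.

We generate these sets and group them by radix sort, obtaining a sorted table of the nonempty pairs of kept clusters. For each pair we sort its arcs by $w$ and by each function $\ell_{ab}$. This takes $O(m\log n)$ time in general. With polynomially bounded integer weights, all keys are polynomially bounded integers, so one radix sort for all the pairs together takes $O(m)$ time. From the sorted lists we build the envelopes and the data for operations (b) and (c) of Lemma~\ref{lem:structure} in linear time, as in Appendix~\ref{app:structure}. The space is $O(m)$.

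Whenever the algorithm uses $\Pc(M)$, we replace each of its clusters by the maximal kept clusters contained in it. There are at most $3^s\le3n^{\varepsilon/3}$ of them per cluster. The result is an $M$-partition with $p=O(n^{\varepsilon/3}\log n)$ clusters. The correctness arguments of Section~\ref{sec:bse} use no property of $\Pc(M)$ other than its being an $M$-partition, so they still apply.

We implement operation (a) by looking up each of the $p^2$ pairs in the table and by a binary search in each envelope. A call to \texttt{Farthest}, a test, and the loop of \texttt{FindBSE} then take $O(p^2\log n)$ time each. The proof of Lemma~\ref{lem:param}, with $r\le p^2$, gives $O(\log n)$ tests and $O(p^2\log n)$ additional time. So a phase takes $O(p^2\log^2 n)=O(n^{2\varepsilon/3}\log^4 n)=O(n^\varepsilon)$ time and $O(p^2)=O(n)$ working space.
\end{proof}

\begin{thebibliography}{99}\small

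\bibitem{AHLT05} S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms}, 1(2):243--264, 2005.

\bibitem{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{Proc. LATIN}, pages 88--94, 2000.

\bibitem{BF04} M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theor. Comput. Sci.}, 321(1):5--12, 2004.

\bibitem{BCGLP15} D.~Bil\`o, F.~Colella, L.~Gual\`a, S.~Leucci, and G.~Proietti. A faster computation of all the best swap edges of a tree spanner. In \emph{Proc. SIROCCO}, LNCS 9439, pages 239--253, 2015.

\bibitem{BCGLP17b} D.~Bil\`o, F.~Colella, L.~Gual\`a, S.~Leucci, and G.~Proietti. Effective edge-fault-tolerant single-source spanners via best (or good) swap edges. In \emph{Proc. SIROCCO}, 2017. arXiv:1707.08861.

\bibitem{BCGLP17} D.~Bil\`o, F.~Colella, L.~Gual\`a, S.~Leucci, and G.~Proietti. An improved algorithm for computing all the best swap edges of a tree spanner. In \emph{Proc. ISAAC}, 2017. arXiv:1710.01516.

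\bibitem{BGP14} D.~Bil\`o, L.~Gual\`a, and G.~Proietti. Finding best swap edges minimizing the routing cost of a spanning tree. \emph{Algorithmica}, 68(2), 2014.

\bibitem{BGP15} D.~Bil\`o, L.~Gual\`a, and G.~Proietti. A faster computation of all the best swap edges of a shortest paths tree. \emph{Algorithmica}, 73(3), 2015.

\bibitem{BP18} D.~Bil\`o and K.~Papadopoulos. A novel algorithm for the all-best-swap-edge problem on tree spanners. In \emph{Proc. ISAAC}, LIPIcs 123, pages 7:1--7:12, 2018. arXiv:1807.01260.

\bibitem{BP18b} D.~Bil\`o and K.~Papadopoulos. An interesting structural property related to the problem of computing all the best swap edges of a tree spanner in unweighted graphs. arXiv:1807.03331, 2018.

\bibitem{CC95} L.~Cai and D.~G. Corneil. Tree spanners. \emph{SIAM J. Discrete Math.}, 8(3):359--387, 1995.

\bibitem{CG86} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1:133--162, 1986.

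\bibitem{DGW10} S.~Das, B.~Gfeller, and P.~Widmayer. Computing all best swaps for minimum-stretch tree spanners. \emph{J. Graph Algorithms Appl.}, 14(2):287--306, 2010.

\bibitem{DSS05} M.~Develin, F.~Santos, and B.~Sturmfels. On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publications 52, 2005.

\bibitem{Duc20} G.~Ducoffe. Isometric embeddings in trees and their use in the diameter problem. arXiv:2010.15803, 2020.

\bibitem{EP08} Y.~Emek and D.~Peleg. Approximating minimum max-stretch spanning trees on unweighted graphs. \emph{SIAM J. Comput.}, 38(5):1761--1781, 2008.

\bibitem{Fre85} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4):781--798, 1985.

\bibitem{FJ82} G.~N. Frederickson and D.~B. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. \emph{J. Comput. Syst. Sci.}, 24(2):197--208, 1982.

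\bibitem{LW08} C.~Liebchen and G.~W\"unsch. The zoo of tree spanner problems. \emph{Discrete Appl. Math.}, 156(5):569--587, 2008.

\bibitem{Lov77} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{Meg83} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30(4):852--865, 1983.

\bibitem{Pet05} S.~Pettie. Sensitivity analysis of minimum spanning trees in sub-inverse-Ackermann time. In \emph{Proc. ISAAC}, 2005.

\bibitem{SS04} D.~Speyer and B.~Sturmfels. The tropical Grassmannian. \emph{Adv. Geom.}, 4(3):389--411, 2004.

\end{thebibliography}

\appendix

\section{Building the hierarchy of clusters}\label{app:hierarchy}

\begin{proof}[Proof of Lemma~\ref{lem:hierarchy}]
Let $C$ be a cluster with $k\ge2$ edges. Let $c$ be a centroid of $C$, that is, a node whose removal leaves components of at most $(k+1)/2$ nodes. It can be found in $O(k)$ time, and it is not a leaf. Splitting at $c$ gives subtrees with at most $\lfloor(k+1)/2\rfloor\le2k/3$ edges each. Any split preserves condition (i) in the definition of a cluster, so we only need to control the number of portals and the sizes.

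If $C$ has at most one portal, we split it at $c$. Each child has at most two portals and at most $2k/3$ edges.

If $C$ has two portals $a,a'$, we split it at the projection $z$ of $c$ onto the path between them. Since $a$ and $a'$ are leaves of $C$ and $c$ is not, $z$ is an inner node of this path. The children have portal sets $\{a,z\}$, $\{a',z\}$, and, if there is a third child, $\{z\}$. If $z=c$, they all have at most $2k/3$ edges. Otherwise $c$ is in the third child. The first two children then lie within one subtree of the split at $c$, so they have at most $2k/3$ edges. The third child has one portal, so its own children have at most $2k/3$ edges.

Thus sizes shrink by a factor $2/3$ every two levels, and the height is $O(\log n)$. The clusters of one level are edge-disjoint, so each level takes $O(n)$ time. The hierarchy has $O(n)$ leaves and each of its other clusters has at least two children, so there are $O(n)$ clusters. We perform the splits in place by duplicating the splitting node. For each cluster we record only its portals, its splitting node, one of its edges, its parent, and its children, so the space is $O(n)$.
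\end{proof}

\section{The data structure for pairs of clusters}\label{app:structure}

We use fractional cascading in the following form.

\begin{proposition}[Chazelle and Guibas~\cite{CG86}]\label{prop:fc}
Consider a connected graph of bounded degree with a sorted list of numbers at each node, and let $N$ be the total size of the graph and of the lists. In $O(N)$ time and space one can build a structure for the following query. Given a number and a sequence of $r$ nodes, each of which after the first is reached by an edge from an earlier one, locate the number in all $r$ lists. The query takes $O(r+\log N)$ time.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
\emph{The graph of pairs.} An arc belongs to $A(C,C')$ for $O(\log^2 n)$ pairs, namely those formed by one cluster from each of the root-to-leaf paths of its two endpoints. We go through the arcs in order of weight, generate all the triples $(C,C',f)$ with $f\in A(C,C')$, and stably radix sort them by $(C,C')$. In $O(m\log^2 n)$ time this gives a record for each nonempty pair, containing its arcs sorted by weight.

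We link the record of $(C,C')$ to those of the nonempty pairs obtained by replacing one of the two clusters with a child or with its parent. Any two linked pairs share an arc, so all links can be set by scanning, for each arc, the two-dimensional table of the records containing it. The resulting graph is connected and has degree at most $8$.

\emph{Sorted lists.} For each nonempty pair of non-root clusters and each choice of portals $a,b$, we compute the list $L_{ab}$ of its arcs sorted by $\ell_{ab}$. We proceed by decreasing sum of the depths of the two clusters. If both are single edges, there is only one arc. Otherwise suppose that $C$ is split at $z$ into children $C_i$; the case in which only $C'$ has children is symmetric. The sets $A(C_i,C')$ partition $A(C,C')$. Let $a_i=a$ if $a\in C_i$, and $a_i=z$ otherwise. Then $a_i$ is a portal of $C_i$, and $\ell_{ab}=\ell_{a_ib}+d(a,a_i)$ on $A(C_i,C')$. So $L_{ab}$ is obtained in linear time by merging at most three lists already computed. Its first element answers operation (b).

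\emph{Operation (c).} Let $L_{ab}=(f_1,\dots,f_t)$. For each choice of $a',b'$ and each $i$, we store an arc $f'_i$ minimizing $\ell_{a'b'}$ among $f_1,\dots,f_i$. This takes $O(t)$ time. In a query, let $\Psi(f)=\max\{\psi(\ell_{ab}(f)),\psi'(\ell_{a'b'}(f))\}$ and
\[
s_i=\max\{\psi(\ell_{ab}(f_i)),\ \psi'(\ell_{a'b'}(f'_i))\}.
\]
Then $\Psi(f'_i)\le s_i\le\Psi(f_i)$ for every $i$. Hence, if $i$ minimizes $s_i$, the arc $f'_i$ minimizes $\Psi$. The first term in $s_i$ is nondecreasing in $i$, and the second is nonincreasing. So the minimum is attained at the last index where the first term is smaller than the second, or at the first index where it is not. A binary search finds these indices.

\emph{Envelopes.} The lines defining $\UE_{ab}$ have slopes $-w(g)$, so they are already sorted by slope, and their upper envelope is built in linear time by the usual stack scan. For each pair we merge the breakpoints of its at most four envelopes into one sorted list. For each interval of this list, we record the corresponding piece of each envelope. Pairs involving the root cluster get an empty list. We apply Proposition~\ref{prop:fc} to the graph of pairs with these lists, whose total size is $O(m\log^2 n)$.

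\emph{Operation (a).} Let $\Hc_M$ be the set of the $O(\log n)$ clusters visited when constructing $\Pc(M)$, that is, the clusters of $\Pc(M)$ and their ancestors. A nonempty pair in $\Hc_M\times\Hc_M$ remains nonempty, and remains in $\Hc_M\times\Hc_M$, when either cluster is replaced by its parent. These pairs therefore induce a connected subgraph with $O(\log^2 n)$ nodes that contains $(\That,\That)$. We traverse it from $(\That,\That)$ and report the pairs whose clusters are both in $\Pc(M)$. By Proposition~\ref{prop:fc}, we can locate $\lambda$ in the lists of all the visited pairs in $O(\log^2 n)$ total time.
\end{proof}

\end{document}
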